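\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{questions}[theorem]{Questions}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\RR{\mathcal{R}}
\def\e{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sq}{S^{\square}}
\newcommand{\Sc}{S^{\circ}}

\begin{document}

\title[Fourier partial sums that tend to infinity]{Multiple Fourier series whose partial sums tend to infinity almost everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
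The Fourier partial sums of an integrable function of one variable always have a subsequence that converges almost everywhere. In several variables, Konyagin showed that a subsequence of the partial sums can tend to infinity in modulus almost everywhere. We prove that, in every dimension $d\geq3$, the whole sequence can do so. For cubic sums the function may be taken in $L\log^\alpha L$ for any $\alpha<d-2$. For spherical sums it may be taken in $L^p$ for some $p>1$, and if $d\geq4$ the radius may tend to infinity through all real values.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/2\pi\Z$. Kolmogorov \cite{Kol23} constructed a function $f\in L^1(\T)$ whose Fourier partial sums satisfy $\limsup_n|S_nf(x)|=\infty$ almost everywhere. He also proved that $S_nf\to f$ in measure for every $f\in L^1(\T)$ \cite{Kol25}, so the upper limit in his example cannot be turned into a limit. Even an arbitrary real trigonometric series cannot converge to $+\infty$ on a set of positive measure; this is Konyagin's solution of a problem of Luzin \cite{Kon88a}.

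This paper is concerned with the same phenomenon in several variables. Functions are complex-valued unless we say otherwise.

\begin{definition*}
Let $f\in L^1(\T^d)$. The \emph{cubic} and the \emph{spherical} partial sums of its Fourier series are
\[
\Sq_nf(x)=\sum_{\max_j|\nu_j|\leq n}\widehat f(\nu)e^{i\nu\cdot x}
\qquad\text{and}\qquad
\Sc_Rf(x)=\sum_{|\nu|\leq R}\widehat f(\nu)e^{i\nu\cdot x}.
\]
\end{definition*}

For $d\geq2$, the obstruction given by convergence in measure is no longer present. Three results describe the situation:
\begin{itemize}
\item[(a)] The cubic sums of an integrable function may diverge in measure (Getsadze \cite{Get86}, Konyagin \cite{Kon88b}).
\item[(b)] Under regularity assumptions on $\Phi$, Konyagin \cite{Kon92} determined when the integrability of $\Phi(|f|)$ guarantees that some subsequence of the cubic sums converges almost everywhere.
\item[(c)] For partial sums over the dilates of a bounded convex body, there is an integrable function for which a \emph{subsequence} of the partial sums tends to infinity in modulus almost everywhere (Konyagin \cite{Kon23}). The same problem for general sequences of convex sets is studied in \cite{Kon25}.
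\end{itemize}
Part (c) is the strongest result of this kind that we know of. It leaves the following question open: \emph{can the whole sequence of partial sums of an integrable function tend to infinity almost everywhere?} The difficulty is that, for almost every $x$, no late partial sum may come back to a given disc. For cubic sums this cannot be arranged by size alone, since $\|\Sq_nf\|_1=O(\log^dn)$ while there are about $n$ sums of order comparable to $n$ to control. We show that the answer is affirmative for $d\geq3$.

\begin{theorem}[Theorem \ref{thm-cube}, Corollary \ref{cor-ball}]\label{thm-main}
\leavevmode
\begin{itemize}
\item[(a)] Let $d\geq3$ and $0\leq\alpha<d-2$. There is $f\in L\log^\alpha L(\T^d)$ such that $|\Sq_nf(x)|\to\infty$ as $n\to\infty$, for almost every $x$.
\item[(b)] Let $d\geq3$ and $1\leq p<2d/(d+2)$. There is $f\in L^p(\T^d)$ such that $|\Sc_nf(x)|\to\infty$ as $n\to\infty$ through the integers, for almost every $x$.
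\item[(c)] Let $d\geq4$ and $1\leq p<2d/(d+3)$. There is $f\in L^p(\T^d)$ such that $|\Sc_Rf(x)|\to\infty$ as $R\to\infty$ through the reals, for almost every $x$.
\end{itemize}
\end{theorem}

In each case we also obtain a rate of growth. We do not settle the case $d=2$, nor the case $d=3$ of part (c).

Part (a) is proved in Section \ref{sec-cube}. The spectrum of $f$ is placed near the main diagonal of $\Z^d$, so that only two opposite corners of the cube contribute to $\Sq_nf$. These contributions rotate in opposite directions as $n$ grows, and ordinarily they cancel from time to time. We weight the spectrum according to parity, which makes one corner dominate for even $n$ and the other for odd $n$. Parts (b) and (c) are simpler and are proved in Section \ref{sec-ball}.

Two of our tools are known. Sums of random translates of a kernel go back to Stein \cite{Ste61}. Choosing coefficients so that the sets where the partial sums are small have summable measures, and then applying the Borel--Cantelli lemma, is a technique used for power series by Kahane and Melas \cite{KM01} and by Charpentier, Manolaki and Maronikolakis \cite{CMM23}. The coefficients of those power series need not be bounded, whereas here they must be those of an integrable function.

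In Section \ref{sec-further}, we observe that our functions are exceptional in the sense of Baire category, and we list the remaining cases.

\section{Notation and main definitions}\label{sec-notation}

We write $\N=\{0,1,2,\ldots\}$. The Haar measure $m$ on $\T^d$ has total mass $1$. For $\alpha\geq0$, the class $L\log^\alpha L$ consists of the functions $f$ for which $\Phi_\alpha(|f|)$ is integrable, where $\Phi_\alpha(t)=t\log^\alpha(e+t)$. The function $\Phi_\alpha$ is convex and increasing on $[0,\infty)$. The letters $C$ and $c$ denote positive constants that depend only on the fixed parameters. A subscript $x$ indicates that a constant may also depend on the point $x$.

For an integer $N\geq1$, let $V_N$ be the even function on $\R$ that equals $1$ on $[0,N]$, vanishes on $[2N,\infty)$ and is linear on $[N,2N]$. The de la Vall\'ee Poussin kernel $\mathcal V_N(t)=\sum_jV_N(j)e^{ijt}$ satisfies $\|\mathcal V_N\|_1\leq3$ and $\|\mathcal V_N\|_\infty\leq4N$.

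We will need two elementary estimates. Here $[X,Y]$ is the line segment with endpoints $X,Y\in\C$.

\begin{lemma}\label{lem-prob}
Let $\rho>0$.
\begin{enumerate}[(a)]
\item Let $a,b\in\C$ with $b\neq0$. Then $\P(|a+b\xi|\leq\rho)$ is at most $(\rho/|b|)^2$ if $\xi$ is uniformly distributed in the unit disc, and at most $\rho/|b|$ if $\xi$ is uniformly distributed in $[-1,1]$.
\item Let $X,Y$ be independent complex random variables, the law of $Y$ being invariant under rotations. If $R>\rho$, then
\[
\P\big(|X|\geq R,\ |Y|\geq R,\ \dist(0,[X,Y])\leq\rho\big)\leq\rho/R.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the event says that $\xi$ lies in a given disc of radius $\rho/|b|$. In (b), suppose that the event occurs. The point of $[X,Y]$ nearest to $0$ is then not an endpoint, so it is the foot of the perpendicular from $0$. Hence the angle between $Y$ and $-X$ is at most $2\arcsin(\rho/R)$. Given $X$ and $|Y|$, the argument of $Y$ is uniform, so this has probability at most $\frac2\pi\arcsin(\rho/R)\leq\rho/R$.
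\end{proof}

\section{Cubic partial sums}\label{sec-cube}

This section is devoted to the following quantitative form of Theorem \ref{thm-main} (a).

\begin{theorem}\label{thm-cube}
Let $d\geq3$, and let $\alpha\geq0$ and $\beta>0$ satisfy $\alpha+\beta<d-2$. There is $f\in L\log^\alpha L(\T^d)$ such that
\[
\lim_{n\to\infty}\frac{|\Sq_nf(x)|}{(\log n)^\beta}=\infty\quad\text{for almost every }x\in\T^d.
\]
\end{theorem}

For $x\in\T^d$ we put
\[
s=s(x)=x_1+\dots+x_d,\qquad z=e^{is},\qquad u=u(x)=(2x_1,\dots,2x_{d-1}).
\]
The map $x\mapsto(u,s)$ is a continuous homomorphism of $\T^d$ onto itself, so it preserves $m$. For $a\in\Z^{d-1}$, let
\[
a^+=\max(a_1,\dots,a_{d-1},0),\qquad a^-=\min(a_1,\dots,a_{d-1},0).
\]
To a trigonometric polynomial $g$ on $\T^{d-1}$ we attach two functions on $\T^d$, which will represent the two corners of the cube:
\[
T^\pm g(x)=\sum_{a\in\Z^{d-1}}\widehat g(a)\,e^{ia\cdot u}z^{-2a^\pm}.
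\]

We next introduce the parity weight. Let $c_j=1$ for even $j$ and $c_j=i$ for odd $j$. When $\sin s\neq0$, set
\[
\gamma_j=\gamma_j(x)=\frac{c_j+c_{j-1}z^{-1}}{1-z^{-2}},\qquad j\in\Z.
\]
The number $\gamma_j$ depends only on the parity of $j$, and
\begin{equation}\label{eq-tel}
\gamma_jz^j-\gamma_{j-1}z^{j-1}=c_jz^j,\qquad|\gamma_j|\leq\frac1{|\sin s|}.
\end{equation}
Moreover $|c_j+c_{j-1}z^{-1}|^2=2+2(-1)^j\sin s$ and $|1-z^{-2}|=2|\sin s|$. Thus $\big||\gamma_j|^2-|\gamma_{j+1}|^2\big|=1/|\sin s|$. Dividing by $|\gamma_j|+|\gamma_{j+1}|\leq2/|\sin s|$, we obtain the key inequality
\begin{equation}\label{eq-gap}
\big||\gamma_j|-|\gamma_{j+1}|\big|\geq\tfrac12,\qquad j\in\Z.
\end{equation}

Our first lemma describes all the partial sums of one block of the construction.

\begin{lemma}\label{lem-block}
Let $L,N,N'$ be positive integers with $N\geq2L$ and $N'\geq2N$, and let $w=V_{N'}-V_N$. Let $g$ be a trigonometric polynomial on $\T^{d-1}$ with spectrum in $[-L,L]^{d-1}$, and put
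\[
F(x)=g(u)\sum_{j\in\Z}w(j)c_jz^j.
\]
Then $\|F\|_1\leq9\|g\|_1$, $\|F\|_\infty\leq4N'\|g\|_\infty$, and $\Sq_nF=0$ for $n\leq N$. If $\sin s\neq0$, then for every $n\in\N$,
\[
\Big|\Sq_nF(x)-w(n)\big(\gamma_nz^n\,T^+g(x)-\gamma_{n+1}z^{-n-1}\,T^-g(x)\big)\Big|\leq\frac{CL^d\|g\|_1}{N\sin^2s}.
\]
\end{lemma}

\begin{proof}
Let $W=\mathcal V_{N'}-\mathcal V_N$. Since $c_j=\frac{1+i}2+\frac{1-i}2(-1)^j$, the second factor of $F$ equals $\frac{1+i}2W(s)+\frac{1-i}2W(s+\pi)$. Its $L^1$ norm is at most $6\sqrt2$, and its modulus is at most $\sum_j|w(j)|\leq4N'$. This gives the two norm estimates.

The term of $F$ indexed by $(a,j)$ has frequency $(j+2a_1,\dots,j+2a_{d-1},j)$. It occurs in $\Sq_nF$ exactly when $p<j\leq q$, where
\[
p=-n-1-2a^-,\qquad q=n-2a^+.
\]
As $w(j)=0$ for $|j|\leq N$, we have $\Sq_nF=0$ for $n\leq N$. Put $H(t)=\sum_{j\leq t}w(j)c_jz^j$ for $t\in\Z$. Then
\begin{equation}\label{eq-SnF}
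\Sq_nF(x)=\sum_a\widehat g(a)e^{ia\cdot u}\big(H(q)-H(p)\big).
\end{equation}
Indeed, this is clear for the terms with $p\leq q$. If $q<p$, then $-2L\leq q<p\leq2L$, so $w$ vanishes between $q$ and $p$, and $H(q)-H(p)=0$ as required.

By \eqref{eq-tel} and summation by parts,
\[
H(t)=w(t)\gamma_tz^t-\sum_{j\leq t}\big(w(j)-w(j-1)\big)\gamma_{j-1}z^{j-1}.
\]
The increments $w(j)-w(j-1)$ vanish outside four intervals. On each of these they are constant, with modulus at most $1/N$. The sum of $\gamma_jz^j$ over an interval splits into two geometric progressions with ratio $z^2$, so its modulus is at most $2/\sin^2s$. Therefore
\[
|H(t)-w(t)\gamma_tz^t|\leq\frac8{N\sin^2s},\qquad t\in\Z.
\]
Since $w$ is even and Lipschitz with constant $1/N$, both $w(p)$ and $w(q)$ differ from $w(n)$ by at most $(2L+1)/N$. Also $\gamma_q=\gamma_n$ and $\gamma_p=\gamma_{n+1}$. Hence
\[
\Big|H(q)-H(p)-w(n)\big(\gamma_nz^{n-2a^+}-\gamma_{n+1}z^{-n-1-2a^-}\big)\Big|\leq\frac{CL}{N\sin^2s}.
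\]
We insert this in \eqref{eq-SnF} and use $\sum_a|\widehat g(a)|\leq(2L+1)^{d-1}\|g\|_1$.
\end{proof}

To make use of \eqref{eq-gap}, we need polynomials $g$ of small $L^1$ norm for which $T^+g$ and $T^-g$ are large and nearly equal in modulus. Fix an even function $\psi\in C^\infty(\R^{d-1})$, supported in $(-1,1)^{d-1}$, with $\psi(0)=1$. For an integer $L\geq1$, put
\[
\varphi_L(u)=\sum_{a\in\Z^{d-1}}\psi(a/L)e^{ia\cdot u}.
\]
We have $\|\varphi_L\|_\infty\leq CL^{d-1}$ and, by the Poisson summation formula, $\|\varphi_L\|_1\leq C$. Define
\[
K(x)=\frac{1-z^2}{\prod_{j=1}^d(1-e^{2ix_j})}.
\]

\begin{lemma}\label{lem-kernel}
If $0<\delta\leq1$ and $|\sin x_j|\geq\delta$ for $j=1,\dots,d$, then
\[
|T^-\varphi_L(x)-K(x)|+|T^+\varphi_L(x)-(-1)^{d-1}K(x)|\leq CL^{-1}\delta^{-2(d-1)}.
\]
\end{lemma}

\begin{proof}
Let $\zeta_j=e^{2ix_j}$, so that $|1-\zeta_j|\geq\delta$ and $\zeta_1\cdots\zeta_d=z^2$. The map
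\[
a\mapsto\nu=(a_1-a^-,\dots,a_{d-1}-a^-,-a^-)
\]
is a bijection from $\Z^{d-1}$ onto $\{\nu\in\N^d:\min_j\nu_j=0\}$. Its inverse is the restriction of the linear map $P(\nu)=(\nu_1-\nu_d,\dots,\nu_{d-1}-\nu_d)$, and $e^{ia\cdot u}z^{-2a^-}=\zeta^\nu$. By inclusion--exclusion,
\begin{equation}\label{eq-incl}
T^-\varphi_L(x)=\sum_{\emptyset\neq I\subset\{1,\dots,d\}}(-1)^{|I|-1}\sum_{\substack{\nu\in\N^d\\ \nu_j=0\ (j\in I)}}\psi\big(P(\nu)/L\big)\zeta^\nu.
\end{equation}
For $I\neq\emptyset$, the map $P$ is injective on the subspace $\{\nu\in\R^d:\nu_j=0\text{ for }j\in I\}$. So $\psi\circ P$ is smooth and compactly supported on this subspace.

If $b$ is a finitely supported sequence, $\Delta b(t)=b(t+1)-b(t)$ and $\omega\neq1$, then two summations by parts give
\[
\sum_{t\geq0}b(t)\omega^t=\frac{b(0)}{1-\omega}+\frac{\omega\,\Delta b(0)}{(1-\omega)^2}+\frac{\omega^2}{(1-\omega)^2}\sum_{t\geq0}\Delta^2b(t)\omega^t.
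\]
We apply this to the inner sum in \eqref{eq-incl}, in each of the variables $\nu_j$ with $j\notin I$. Choosing the first term in every variable gives $\prod_{j\notin I}(1-\zeta_j)^{-1}$. Suppose instead that the second term is chosen in $r$ variables and the third in $r'$ variables, where $r+r'\geq1$. We then have a sum of $O(L^{r'})$ differences of size $O(L^{-r-2r'})$, divided by a number of modulus at least $\delta^{2(d-1)}$. So this choice contributes $O(L^{-1}\delta^{-2(d-1)})$. The main terms add up to
\[
\sum_{I\neq\emptyset}(-1)^{|I|-1}\prod_{j\notin I}\frac1{1-\zeta_j}=\prod_{j=1}^d\frac1{1-\zeta_j}-\prod_{j=1}^d\Big(\frac1{1-\zeta_j}-1\Big)=K(x).
\]
This proves the estimate for $T^-$. Since $\psi$ is even and $(-a)^+=-a^-$, we have $T^+\varphi_L(x)=T^-\varphi_L(-x)$. Finally, $K(-x)=(-1)^{d-1}K(x)$.
\end{proof}

Let $\Gamma=\{\tau\in\T^d:s(\tau)=0\}$. If $\tau$ is uniformly distributed in this subgroup, then each coordinate of $\tau$ is uniform in $\T$, and the first $d-1$ coordinates are independent. The next lemma supplies the logarithmic gain that is available when $d\geq3$.

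\begin{lemma}\label{lem-tail}
Let $\tau$ be uniformly distributed in $\Gamma$, and let $\sin s(x)\neq0$. Then
\[
\P\big(|K(x-\tau)|>\lambda\big)\geq c_x\frac{(\log\lambda)^{d-2}}\lambda,\qquad\lambda>1.
\]
\end{lemma}

\begin{proof}
Let $y=x-\tau$, with coordinates taken in $(-\pi,\pi]$. The variables $U_j=|y_j|/\pi$, $j<d$, are independent and uniform in $[0,1]$. Since $s(y)=s(x)$,
\[
|K(y)|=\frac{2|\sin s(x)|}{\prod_{j=1}^d2|\sin y_j|}\geq\frac b{U_1\cdots U_{d-1}},\qquad b=(2\pi)^{1-d}|\sin s(x)|\leq1.
\]
For $0<t<1$ we have $\P(U_1\cdots U_{d-1}<t)=t\sum_{r=0}^{d-2}(\log(1/t))^r/r!$. It remains to take $t=b/\lambda$ and keep the last term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cube}]
Choose $\eta>0$ with $\alpha+\beta+4\eta<d-2$. For $k\geq1$, set
\[
M_k=2^{2^k},\qquad L_k=M_k^{4d},\qquad N_k=L_k^{d+1},\qquad A_k=2^{-k(\alpha+\eta)}.
\]
Thus $N_{k+1}=N_k^2$, and $\log N_k$ is a constant multiple of $2^k$. For $k\geq1$ and $1\leq l\leq M_k$, let $\tau_{k,l}$ be uniformly distributed in $\Gamma$ and let $\xi_{k,l}$ be uniformly distributed in the unit disc, all these variables being independent. Put
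\[
g_k=\frac{A_k}{M_k}\sum_{l=1}^{M_k}\xi_{k,l}\,\varphi_{L_k}\big(\,\cdot-u(\tau_{k,l})\big),\qquad w_k=V_{N_{k+1}}-V_{N_k},
\]
and
\[
F_k(x)=g_k(u)\sum_{j\in\Z}w_k(j)c_jz^j,\qquad f=\sum_{k\geq1}F_k.
\]

We first check that $f\in L\log^\alpha L$ for every value of the random variables. By Lemma \ref{lem-block}, $\|F_k\|_1\leq CA_k$ and $\|F_k\|_\infty\leq CN_k^3$. So the series converges in $L^1$, and by convexity
\[
\int\Phi_\alpha(|f|)\,dm\leq\sum_{k\geq1}2^{-k}\int\Phi_\alpha(2^k|F_k|)\,dm\leq C\sum_{k\geq1}2^{k\alpha}A_k<\infty.
\]

We now fix $x$ with $\sin s\neq0$, and show that the conclusion holds almost surely at $x$. The errors in Lemma \ref{lem-block} have a finite sum, because $L_k^d/N_k=1/L_k$. Hence, uniformly in $n$,
\begin{equation}\label{eq-sum}
\Sq_nf(x)=\sum_{k\geq1}w_k(n)\big(\gamma_nz^n\,T^+g_k(x)-\gamma_{n+1}z^{-n-1}\,T^-g_k(x)\big)+O_x(1).
\end{equation}
Consider the random variables
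\[
G_k=\frac{A_k}{M_k}\sum_{l=1}^{M_k}\xi_{k,l}K(x-\tau_{k,l}),\qquad k\geq1.
\]
They are independent, and their laws are invariant under rotations. Let
\[
\lambda_k=M_k2^{k(d-2-\eta)},\qquad R_k=2^{k(d-2-\alpha-3\eta)},\qquad\rho_k=2^{-k\eta}R_k.
\]
We claim that, almost surely, the following hold for all large $k$:
\begin{enumerate}[(a)]
\item every coordinate $y$ of every point $x-\tau_{k,l}$ satisfies $|\sin y|\geq M_k^{-2}$;
\item $\max_l|K(x-\tau_{k,l})|>\lambda_k$;
\item $|G_k|\geq R_k$;
\item $\dist(0,[G_k,G_{k+1}])>\rho_k$.
\end{enumerate}
The probability that (a) fails is at most $d/M_k$. By Lemma \ref{lem-tail}, the probability that (b) fails is at most
\[
\exp\big(-c_xM_k(\log\lambda_k)^{d-2}/\lambda_k\big)\leq\exp(-c'_x2^{k\eta}).
\]
Suppose that the points $\tau_{k,l}$ are given and satisfy (b). One of the $\xi_{k,l}$ then appears in $G_k$ with a coefficient of modulus at least $A_k\lambda_k/M_k=2^{k\eta}R_k$. We condition on all the other $\xi_{k,l}$ and apply Lemma \ref{lem-prob} (a). This shows that the probability that (b) holds and (c) fails is at most $2^{-2k\eta}$. Lastly, $R_{k+1}\geq R_k$, so by Lemma \ref{lem-prob} (b) the probability that (c) holds for $k$ and $k+1$ while (d) fails is at most $2^{-k\eta}$. All these bounds are summable, and the Borel--Cantelli lemma proves the claim.

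Since $s(\tau_{k,l})=0$, we have
\[
T^\pm g_k(x)=\frac{A_k}{M_k}\sum_{l=1}^{M_k}\xi_{k,l}\,T^\pm\varphi_{L_k}(x-\tau_{k,l}).
\]
So (a) and Lemma \ref{lem-kernel}, applied with $\delta=M_k^{-2}$, give for all large $k$
\[
T^-g_k(x)=G_k+O(1),\qquad T^+g_k(x)=(-1)^{d-1}G_k+O(1).
\]
Let $k$ be large and $2N_k\leq n\leq2N_{k+1}$. Only $w_k(n)$ and $w_{k+1}(n)$ can be non-zero in \eqref{eq-sum}. They are non-negative and their sum is $1$. Therefore
\[
\Sq_nf(x)=\big((-1)^{d-1}\gamma_nz^n-\gamma_{n+1}z^{-n-1}\big)\big(w_k(n)G_k+w_{k+1}(n)G_{k+1}\big)+O_x(1).
\]
The first factor has modulus at least $1/2$, by \eqref{eq-gap}. The second lies on the segment $[G_k,G_{k+1}]$, so its modulus exceeds $\rho_k$, by (d). Thus
\[
|\Sq_nf(x)|\geq\tfrac12\,2^{k(d-2-\alpha-4\eta)}-C_x.
\]
As $\log n\leq C2^k$, it follows that $|\Sq_nf(x)|/(\log n)^\beta\to\infty$ almost surely.

This holds for every $x$ with $\sin s\neq0$, and hence for almost every $x$. Each $\Sq_nf(x)$ involves only finitely many blocks, so it is jointly measurable in $x$ and the random variables. By Fubini's theorem, almost every realisation of $f$ has the required property.
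\end{proof}

\begin{remark}
(i) The parity weight is essential to this proof. If $c_j=1$ for all $j$, then $\gamma_n=\gamma_{n+1}$. The first factor above is then a multiple of $z^{2n+1}\pm1$, which comes arbitrarily close to $0$ for almost every $x$.

(ii) If $f\in L\log^{d-1}L(\T^d)$, then $\Sq_nf\to f$ in measure (see \cite[Chapter XVII]{Zyg} and \cite{Kon92}). So Theorem \ref{thm-main} (a) is false for $\alpha=d-1$.
\end{remark}

\section{Spherical partial sums}\label{sec-ball}

The spherical Dirichlet kernel $D_R(x)=\sum_{|\nu|\leq R}e^{i\nu\cdot x}$ is so large that each partial sum can be treated separately. What matters is the number of radii, and so we state the result for a general set of radii.

\begin{theorem}\label{thm-ball}
Let $d\geq2$ and $\kappa>0$. Let $\RR\subset[1,\infty)$ be an unbounded set that has $O(t^\kappa)$ elements in $[1,t]$. Suppose that $p\geq1$ and $\beta>0$ satisfy
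\begin{equation}\label{eq-cond}
\beta+d\Big(1-\frac1p\Big)<\frac{d-1-\kappa}2.
\end{equation}
Then there is $f\in L^p(\T^d)$ such that, for almost every $x$,
\[
R^{-\beta}|\Sc_Rf(x)|\to\infty\quad\text{as }R\to\infty,\ R\in\RR.
\]
If the left-hand side of \eqref{eq-cond} is less than $(d-1)/2-\kappa$, then $f$ can be chosen to be real-valued.
\end{theorem}

We use the classical lower bound for the spherical Lebesgue constants, due to Il'in and Babenko (see the survey \cite{Lif06}): for $d\geq2$ there is $c_0>0$ such that
\begin{equation}\label{eq-leb}
\|D_R\|_1\geq c_0R^{(d-1)/2},\qquad R\geq1.
\end{equation}
We need to know that this is not caused by a small set.

\begin{lemma}\label{lem-large}
There is $c_1\in(0,1)$ such that, for every $R\geq1$, the set
\[
E_R=\big\{x\in\T^d:|D_R(x)|\geq\tfrac12c_0R^{(d-1)/2}\big\}
\]
has measure at least $c_1$.
\end{lemma}

\begin{proof}
A line parallel to a coordinate axis meets the ball $\{|\nu|\leq R\}$ in an interval. So Parseval's identity gives, for every integer $h\geq1$ and every $j$,
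\[
\|(1-e^{ihx_j})D_R\|_2^2\leq2h(2R+1)^{d-1}.
\]
For $r\geq1$, let $Q_r=\{x\in(-\pi,\pi]^d:2^{-r}\pi<\max_j|x_j|\leq2^{1-r}\pi\}$. At each point of $Q_r$ there is an index $j$ with $|1-e^{i2^{r-1}x_j}|\geq\sqrt2$. Hence $\int_{Q_r}|D_R|^2\,dm\leq C2^rR^{d-1}$. By \eqref{eq-leb} and the Cauchy--Schwarz inequality,
\[
\tfrac12c_0R^{(d-1)/2}\leq\int_{E_R}|D_R|\,dm\leq CR^{(d-1)/2}\sum_{r\geq1}2^{r/2}\min\big(m(E_R),2^{(1-r)d}\big)^{1/2}.
\]
Since $d\geq2$, the last series tends to $0$ with $m(E_R)$, by dominated convergence. So $m(E_R)$ is bounded below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ball}]
Choose $\theta>d(1-1/p)$ and $\beta'>\beta$ with $\beta'+\theta<(d-1-\kappa)/2$. Let $v_k(x)=\prod_{j=1}^d\mathcal V_{2^{k+1}}(x_j)$. Interpolating between $L^1$ and $L^\infty$, we get $\|v_k\|_p\leq C2^{kd(1-1/p)}$. Also $\Sc_Rv_k=D_R$ for $R\leq2^{k+1}$. Let $y_{k,l}$ be uniformly distributed in $\T^d$ and $\xi_{k,l}$ in the unit disc, all independently, and put
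\[
f=\sum_{k\geq1}2^{-k\theta}\sum_{l=1}^{k^2}\xi_{k,l}\,v_k(\,\cdot-y_{k,l}).
\]
This series converges absolutely in $L^p$ for every value of the random variables.

Fix $x\in\T^d$, and let $2^k\leq R<2^{k+1}$. Then
\[
\Sc_Rf(x)=2^{-k\theta}\sum_{l=1}^{k^2}\xi_{k,l}D_R(x-y_{k,l})+Y,
\]
where $Y$ depends only on the variables with first index different from $k$. By Lemma \ref{lem-large}, with probability at least $1-(1-c_1)^{k^2}$ some point $x-y_{k,l}$ lies in $E_R$. On this event, we condition on all variables other than the corresponding $\xi_{k,l}$ and apply Lemma \ref{lem-prob} (a). We obtain
\begin{equation}\label{eq-small}
\P\big(|\Sc_Rf(x)|\leq R^{\beta'}\big)\leq(1-c_1)^{k^2}+C\big(2^{k(\beta'+\theta-(d-1)/2)}\big)^2.
\end{equation}
The set $\RR$ has $O(2^{k\kappa})$ elements in $[2^k,2^{k+1})$, so these probabilities have a finite sum over $\RR$. By the Borel--Cantelli lemma, almost surely $|\Sc_Rf(x)|>R^{\beta'}$ for all large $R\in\RR$. Fubini's theorem now yields the first assertion.

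For the second, choose $\theta$ and $\beta'$ with $\beta'+\theta<(d-1)/2-\kappa$, and take the $\xi_{k,l}$ uniformly distributed in $[-1,1]$. Then $f$ is real-valued. The estimate \eqref{eq-small} holds without the square, and the resulting series still converges.
\end{proof}

For integer radii we may take $\kappa=1$. The sum $\Sc_Rf$ depends only on the integer part of $R^2$, so all real radii are covered by the set $\RR=\{\sqrt n:n\geq1\}$, for which $\kappa=2$. Choosing $\beta$ small, we obtain the following.

\begin{cor}\label{cor-ball}
\leavevmode
\begin{enumerate}[(a)]
\item If $d\geq3$ and $1\leq p<2d/(d+2)$, there is $f\in L^p(\T^d)$ such that $|\Sc_nf|\to\infty$ almost everywhere as $n\to\infty$ through the integers.
\item If $d\geq4$ and $1\leq p<2d/(d+3)$, there is $f\in L^p(\T^d)$ such that $|\Sc_Rf|\to\infty$ almost everywhere as $R\to\infty$.
\item If $d\geq6$ and $1\leq p<2d/(d+5)$, the function in {\rm(b)} can be chosen to be real-valued.
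\end{enumerate}
\end{cor}

\section{Further developments}\label{sec-further}

Divergence along a subsequence can often be established by the Baire category theorem. The next result shows that the functions of Theorem \ref{thm-main} are not generic.

\begin{prop}\label{prop-cat}
Let $d\geq3$, and let $S_n$ denote either $\Sq_n$ or $\Sc_n$. The functions $f$ such that $|S_nf|\to\infty$ almost everywhere form a dense subset of $L^1(\T^d)$ of first category.
\end{prop}

\begin{proof}
If $f$ has this property, then so does $P+\e f$ for every trigonometric polynomial $P$ and every $\e>0$. Density therefore follows from Theorem \ref{thm-main}. On the other hand, for each $j\geq1$ the set
\[
\bigcup_{n\geq j}\big\{f\in L^1(\T^d):\|S_nf-f\|_1<1/j\big\}
\]
is open and contains all trigonometric polynomials. If $f$ belongs to all of these dense open sets, then a subsequence of $(S_nf)$ converges to $f$ almost everywhere.
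\end{proof}

The table below records whether the full family of partial sums of an integrable function can tend to infinity in modulus almost everywhere. The first column is due to Kolmogorov \cite{Kol25}.

\medskip
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $d=1$ & $d=2$ & $d=3$ & $d\geq4$\\
\hline
Cubes & no & ? & yes & yes\\
\hline
Balls, integer radii & no & ? & yes & yes\\
\hline
Balls, all radii & no & ? & ? & yes\\
\hline
\end{tabular}
\end{center}
\medskip

\begin{questions}
(i) Is $\liminf_n|\Sq_nf|$ finite almost everywhere for every $f\in L^1(\T^2)$? More generally, what happens for $f\in L\log^\alpha L(\T^d)$ when $d-2\leq\alpha<d-1$?

(ii) Does the conclusion of Theorem \ref{thm-ball} hold, with $p=1$ and $\beta=0$, when $\kappa=d-1$? This would settle integer radii for $d=2$ and all radii for $d=3$.

(iii) Is there a real-valued integrable function, in some dimension, whose cubic sums tend to infinity in modulus almost everywhere?
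\end{questions}

\end{document}
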